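# Two shells suffice: identifiability in cryo-EM from third moments

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, in the spherical-shell model of cryo-electron microscopy, the second and third moments of the projection images determine a generic volume up to rotation and reflection as soon as there are two shells. This holds at every bandlimit, and one shell is not enough. It proves the list-recovery conjecture of Bandeira et al. and strengthens it to unique recovery. For mixtures of $K$ volumes on $S$ shells, we prove their conjectured threshold $K\approx S^2/4$ at all sufficiently large bandlimits.

## 1. The problem and the results

Let $H_\ell$ be the space of real spherical harmonics of degree $\ell$ on the unit sphere in $\mathbb R^3$, with $\langle p,q\rangle=\int pq$. Fix $L\ge2$ and put $V=H_1\oplus\dots\oplus H_L$. A *volume with $S$ shells* is a tuple $f=(f_1,\dots,f_S)\in V^S$. Write $f_{\ell,a}$ for the degree-$\ell$ part of $f_a$.

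An *image* consists of the $S$ functions
$$\varphi\mapsto f_a\big(R(\cos\varphi,\sin\varphi,0)\big),$$
where $R\in SO(3)$ is unknown and Haar distributed. Let $\Phi(f)$ be the list of second and third moments of the image. It is an $O(3)$-invariant polynomial map.

This is the Fourier-slice model of [1], with the odd degrees rescaled to be real. For a single volume, a degree-0 term can be read from the first moment and subtracted, so we omit it. *Generic* means outside a proper algebraic subset.

Kam [4] proposed in 1980 to reconstruct $f$ from $\Phi(f)$. The question is whether $\Phi(f)$ determines $f$.

### Best previous results

- Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein [1] conjectured that, for $S\ge2$, a generic volume is determined up to a *finite list* of orbits. For mixtures of $K$ volumes they conjectured list recovery up to $K\approx S^2/4$. They checked small cases by computer.
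- Fan, Lederman, Sun, Wang and Xu [2, Theorem 4.10] proved list recovery of a single volume for $S\ge4$. They left $S=2,3$ open.
- Balanov, Bendory, Edidin, Katz, Kreymer and Sharon [3] proved unique recovery, constructively, under a shell-separation condition. Degree $\ell$ must occur only on the first $S_\ell$ shells, with $S_\ell-S_{\ell+2}\ge3$. This needs at least $3L/2$ shells and excludes generic elements of $V^S$.
- As reported in [3], an earlier construction of Liu assumes a full-rank condition on the concatenated coefficient matrices of all degrees of one parity. Independence of all those coefficient vectors needs order $L^2$ shells.
- For the easier problem without projection, three shells give unique recovery [5].

### New results

**Theorem 1.** For every $L\ge2$ there is a nonzero polynomial $\Delta$ on $V^2$ with the following property. If $S\ge2$, $f\in V^S$ and $\Delta(f_1,f_2)\ne0$, then for some constant $C_f$,
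$$\operatorname{dist}\big(g,O(3)f\big)\le C_f\,\|\Phi(g)-\Phi(f)\|\qquad\text{for all }g\in V^S. \tag{1}$$
In particular, $\Phi(f)$ determines $f$ up to $O(3)$. For $S=1$, even generic list recovery fails.

Only two shells must be generic, and the others are arbitrary. The theorem therefore covers every model with all $S_\ell\ge2$, including those of [2] and [3].

**Sample complexity.** Suppose we see $N$ images with Gaussian noise of variance $\sigma^2\ge1$ on each coefficient. Debiased empirical moments estimate $\Phi(f)$ with error $O_P(\sigma^3/\sqrt N)$. By (1), least-squares moment fitting estimates the orbit at the same rate.

Conversely, volumes with equal first and second moments need $\Omega(\sigma^6)$ samples to distinguish as $\sigma\to\infty$ [1]. Negating the degree-2 part of a generic volume gives such a pair in different orbits. So the sample complexity of unique recovery has order $\sigma^6$ for all $S,L\ge2$.

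A *mixture* consists of volumes $f^1,\dots,f^K\in V^S$ and unknown positive weights $w_k$ with sum 1. Its moments are $\sum_k w_k\Phi(f^k)$. Two mixtures are *equivalent* if they differ by relabelling and by an element of $O(3)$ on each volume.

**Theorem 2.** There is an absolute constant $C$ such that the following holds for $S\ge2$, $L\ge CS^{15}$ and a generic mixture.

- **(a)** If $K<S^2/4$, only finitely many equivalence classes have its moments.
- **(b)** If $K<(S-1)^2/4$, only its own class has its moments.
- **(c)** If $K>S^2/4$, or if $K=S^2/4$ and $S\ge6$, infinitely many classes have its moments.

Part (c) is a dimension count of the kind made in [1]. Together, the theorems decide list recovery at large bandlimit for every pair $(S,K)$ with $S\ge2$, except $(4,4)$. We do not claim an efficient algorithm, or the mixture threshold at small bandlimit.

### Method

The starting point is the tensor JADE method of Virta, Li, Nordhausen and Oja [6], which extends that of Cardoso and Souloumiac [7]. There, second moments leave one unknown orthogonal matrix per tensor mode. That matrix is identified from a *whole family* of matrix slices of a higher moment, so no single slice needs a simple spectrum.

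Here the harmonic degrees play the role of the modes. Our slices do not commute, so we replace their joint eigenbasis by the algebra they generate. This principle drives Proposition 7, Proposition 9 and Lemma 10.

Projection mixes the degrees. We separate them by passing to a limit of rapidly decaying volumes, where one can argue degree by degree as in [1,2,3,5]. Analytic continuation then returns us to generic volumes. The use of a codimension-two exceptional set in that step is reminiscent of Gortler, Healy and Thurston's work on global rigidity [8].

## 2. Preliminaries

### Two elementary lemmas

All exceptional sets below are semialgebraic. For such sets, "measure zero" is equivalent to "contained in a proper algebraic subset". We may therefore choose generic variables in stages, by Fubini's theorem.

**Lemma 3.** Let $F$ be a polynomial map on an open semialgebraic subset of $\mathbb R^d$, and let $\mathcal C$ be the set where $dF$ is not injective. Then $\dim F^{-1}(F(\mathcal C))\le\dim\mathcal C$, and every fibre that misses $\mathcal C$ is finite. In particular, if $dF$ is injective somewhere, the fibre through a generic point is finite.

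*Proof.* Off $\mathcal C$ the fibres are discrete and semialgebraic, hence finite. Thus $F^{-1}(F(\mathcal C))\setminus\mathcal C$ has dimension at most $\dim F(\mathcal C)\le\dim\mathcal C$. ∎

**Lemma 4.** Let $A,A':U\to U'$ be linear maps of finite-dimensional real spaces, with $A$ injective. Suppose that for each $y$ in a set $Y$ of positive measure there is $y'$ with $A'y'=Ay$. Then there is an invertible linear map $E$ with $A'E=A$, and necessarily $y'=Ey$. Any polynomial identity satisfied by $(y,Ey)$ on $Y$ holds on all of $U$.

*Proof.* The set $Y$ spans $U$, so $\operatorname{im}A\subseteq\operatorname{im}A'$. Hence $A'$ is injective with the same image as $A$. Put $E=(A')^{-1}A$. Finally, a polynomial vanishing on $Y$ is zero. ∎

### Spherical harmonics

Use coordinates $z_1,z_2,z_3$ on $\mathbb R^3$. When we complexify, we extend $\langle\cdot,\cdot\rangle$ bilinearly. Let $Y_\ell^k$, $|k|\le\ell$, be the usual basis, and call $k$ its *weight*. Let $P_\ell$ be the projection onto $H_\ell$.

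**(H1)** For $p\in H_m$ and $q\in H_n$, put $p*q=P_{m+n}(pq)$. This product identifies $\bigoplus_{\ell\ge0}H_\ell$ with $\mathbb R[z_1,z_2,z_3]/(z_1^2+z_2^2+z_3^2)$. The algebra is generated in degree one and has no zero divisors, even over $\mathbb C$. So $Y_m^j*Y_n^k$ is a nonzero multiple of $Y_{m+n}^{j+k}$.

**(H2)** For $q\in H_2$ and $\ell\ge1$, define the symmetric operator $T_q$ on $H_\ell$ by $T_qp=P_\ell(qp)$. By the Wigner–Eckart theorem, up to nonzero constants,
$$T_{Y_2^0}=3J_3^2-\ell(\ell+1),\qquad T_{Y_2^{\pm1}}=J_\pm(2J_3\pm1),\qquad T_{Y_2^{\pm2}}=J_\pm^2.$$
Here $J_3Y_\ell^k=kY_\ell^k$, and $J_\pm$ are the raising and lowering operators.

**(H3)** For generic real $q,q'$, the operators $T_q,T_{q'}$ generate $\operatorname{End}(H_\ell)$.

To prove (H3), note that the condition is Zariski open, so one complex example suffices. The operators $T_{Y_2^{1}}$ and $T_{Y_2^{-1}}$ are up and down shifts with nonzero coefficients. They have no common invariant subspace other than $0$ and the whole space, so Burnside's theorem applies.

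## 3. A triangular limit of the moments

For $p\in V$, let $\alpha_m(p)$ be the $m$-th Fourier coefficient of $\varphi\mapsto p(R(\cos\varphi,\sin\varphi,0))$. On $H_\ell$ it is a constant times the pairing of the rotated function with $Y_\ell^{-m}$. The constant is nonzero exactly when $\ell\in\{|m|,|m|+2,\dots\}$.

The entries of $\Phi$ that can be nonzero are
$$\mathbb E[\alpha_m(f_a)\alpha_{-m}(f_b)],\qquad \mathbb E[\alpha_{m_1}(f_a)\alpha_{m_2}(f_b)\alpha_{m_3}(f_c)]\quad(m_1+m_2+m_3=0).$$
By Schur orthogonality, the first is a combination of the numbers $\langle f_{\ell,a},f_{\ell,b}\rangle$, $\ell=|m|,|m|+2,\dots$, with nonzero coefficients. This system is triangular. Hence the second moments are linearly equivalent to the Gram matrices of the individual degrees [4].

Let $\Psi(f)$ be the following list, taken over all shell indices:
$$\begin{aligned}
&\text{(A)}\quad\langle f_{\ell,a},f_{\ell,b}\rangle &&(1\le\ell\le L),\\
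&\text{(B)}\quad\langle f_{\ell,a},f_{m,b}*f_{\ell-m,c}\rangle &&(1\le m<\ell\le L),\\
&\text{(C)}\quad\langle f_{\ell,a},T_{f_{2,c}}f_{\ell,b}\rangle &&(2\le\ell\le L).
\end{aligned}$$
Call $\ell$ the *level* of an entry. Entries of level $\ell$ involve only degrees at most $\ell$. Define $f^t$ by $(f^t)_{\ell,a}=t^\ell f_{\ell,a}$.

**Lemma 5.** There is a matrix $\Lambda_t$ of Laurent polynomials in $t$ such that $\Psi_t(f):=\Lambda_t\Phi(f^t)$ is polynomial in $(t,f)$ and $\Psi_0=\Psi$.

*Proof.* The entries (A) are obtained exactly from the second moments.

The space of invariant trilinear forms on $H_{\ell_1}\times H_{\ell_2}\times H_{\ell_3}$ has dimension at most one. So if $G(p_1,p_2,p_3)=\int p_1p_2p_3$ is not identically zero, then
$$\mathbb E_R\prod_{i=1}^3\langle Rp_i,y_i\rangle=\frac{G(p_1,p_2,p_3)\,G(y_1,y_2,y_3)}{\|G\|^2}.$$

Consider the third moment of $f^t$ with indices $(-\ell,m,\ell-m)$. Its lowest-order term comes from the degrees $(\ell,m,\ell-m)$ and equals $t^{2\ell}$ times a constant times (B). The constant is nonzero because $\int(z_1^2+z_2^2)^\ell>0$.

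For the indices $(-\ell,\ell,0)$, the lowest-order term comes from the degrees $(\ell,\ell,2)$ and equals $t^{2\ell+2}$ times a constant times (C). This constant is nonzero because $\int(1-z_3^2)^\ell(3z_3^2-1)\ne0$. Indeed, the mean of $z_3^2$ under the weight $(1-z_3^2)^\ell$ is $1/(2\ell+3)$.

Divide by these constants and powers of $t$. ∎

## 4. Proof of Theorem 1

Take $S=2$ until §4.4, and put $d=2\dim V-3$. Define the convex $d$-dimensional set
$$X=\{f\in V^2:\ f_{1,1}=\alpha z_1,\ f_{1,2}=\beta z_1+\gamma z_2,\ \alpha,\gamma>0\}.$$
Rotation identifies $SO(3)\times X$ with the open set where $f_{1,1},f_{1,2}$ are independent. The $O(3)$-orbit of $f\in X$ meets $X$ in $\{f,\iota f\}$, where $\iota$ is the reflection $z_3\mapsto-z_3$. The map $\Phi|_X$ is an immersion at $f$ exactly when $\operatorname{rank}d\Phi_f=d$.

### 4.1 The critical set has codimension at least two

Let $W_\ell\subseteq H_\ell$ be the span of all products $f_{m,b}*f_{\ell-m,c}$ with $1\le m<\ell$. Write $(x,y)=(f_{\ell,1},f_{\ell,2})$. We use the conditions
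$$W_\ell+\operatorname{span}\{x,T_{f_{2,1}}x,T_{f_{2,2}}x\}=H_\ell\quad(\ell\ge3),\qquad W_2+\operatorname{span}\{x,T_xx\}=H_2. \tag{2}$$

**Proposition 6.** Conditions (2) hold generically. The complex algebraic set $\{\operatorname{rank}d\Phi<d\}$ has codimension at least two, and so does the corresponding set for $\Psi$.

*Proof.* Work over $\mathbb C$. For $\ell\ge2$, let $B_\ell$ be the derivative of the level-$\ell$ entries of $\Psi$ with respect to $(x,y)$.

**Step 1: (2) makes $B_\ell$ injective, for every $y$.** Suppose $B_\ell(u,v)=0$. By (B), both $u$ and $v$ are orthogonal to $W_\ell$. For $\ell\ge3$ and each $T\in\{I,T_{f_{2,1}},T_{f_{2,2}}\}$, (A) and (C) give
$$\langle u,Tx\rangle=0,\qquad\langle v,Tx\rangle+\langle u,Ty\rangle=0.$$
So $u=0$, and then $v=0$. For $\ell=2$, differentiate $\int x^2$ and $\int x^3$ to get $u=0$. Then differentiate $\int xy$ and $\int x^2y$ to get $v=0$.

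**Step 2: a point of negative weight satisfying (2).** Fix $\ell\ge2$. Let $\epsilon=1$ if $\ell$ is odd and $\epsilon=0$ otherwise. For $j<\ell$ take $(f_{j,1},f_{j,2})=(Y_j^{k_j},Y_j^{k'_j})$, where
$$(k_m,k'_m)=(-1,0)\quad(1\le m\le\ell/2),$$
$$(k_{\ell-m},k'_{\ell-m})=(2m-\ell-1,\ \ell-2m-\epsilon)\quad(1\le m<\ell/2).$$
These weights lie in the allowed ranges, and
$$k_j+k'_j<0\qquad\text{for all }j<\ell. \tag{3}$$

For $m<\ell/2$, the four products of degrees $m$ and $\ell-m$ have weights
$$2m-\ell-2,\quad 2m-\ell-1,\quad \ell-2m-\epsilon-1,\quad \ell-2m-\epsilon.$$
For even $\ell$, the degree $\ell/2$ also contributes the weights $-2,-1,0$. By (H1), $W_\ell$ contains every $Y_\ell^k$ with $-\ell\le k\le\ell-2-\epsilon$.

For $\ell=2$, take $x=Y_2^1$. By (H2), $T_xx$ is a nonzero multiple of $Y_2^2$, so (2) holds.

For $\ell\ge3$, the degree-2 pair is $(Y_2^{-s},Y_2^0)$, with $s=2$ if $\ell=3$ and $s=1$ otherwise. Take $x=Y_\ell^\ell+Y_\ell^{\ell-3+s}$. Its two summands have different eigenvalues under $T_{Y_2^0}$, so both lie in the span in (2). Modulo $W_\ell$, the vector $T_{Y_2^{-s}}x$ is a nonzero multiple of $Y_\ell^{\ell-s}$. We obtain the weights $\ell,\ell-1,\ell-2$, so (2) holds.

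Each condition (2) is Zariski open, so all of them hold generically.

**Step 3: $B_\ell$ is injective outside codimension two.** The set where $B_\ell$ is not injective is a proper algebraic subset of $\bigoplus_{j\le\ell}H_j^2$. It is invariant under the connected group $SO(3,\mathbb C)\times GL_2(\mathbb C)^\ell$, whose $j$-th $GL_2$ factor mixes the two shells in degree $j$ only. This is because the group transforms the level-$\ell$ entries by invertible linear maps.

Suppose this set has a hypersurface component $\{D=0\}$, with $D$ irreducible. The group preserves the component, so it multiplies $D$ by a character. Thus $D$ is $SO(3,\mathbb C)$-invariant, and the $j$-th $GL_2$ multiplies it by $\det^{\nu_j}$. In particular, $D$ is homogeneous of degree $2\nu_j\ge0$ in the degree-$j$ variables.

By Steps 1 and 2, $D$ is nonzero at the point of Step 2 with $y=0$. Scaling $y$ fixes that point, so $\nu_\ell=0$, and $D$ does not involve degree $\ell$.

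Now apply the complex rotation that multiplies each $Y_j^k$ by $\tau^k$. At our point it acts on the pair of degree $j<\ell$ as $\operatorname{diag}(\tau^{k_j},\tau^{k'_j})\in GL_2$. Invariance of $D$ gives
$$\sum_{j<\ell}\nu_j(k_j+k'_j)=0.$$
By (3), every $\nu_j$ is zero. So $D$ is constant, a contradiction.

The level-1 derivative has rank 3 whenever $f_{1,1},f_{1,2}$ are independent, and dependence has codimension two. Since $d\Psi$ is block triangular, it has rank $d$ outside codimension two.

**Step 4: transfer to $\Phi$.** By Lemma 5, $d\Phi$ has rank $d$ somewhere. Suppose its rank drops on a hypersurface. The $d\times d$ minors of $d\Phi$ are homogeneous, so they then share a nonconstant homogeneous factor $D$.

Write $D(f^t)=t^eD_t(f)$, where $D_t\in\mathbb C[t,f]$ and $D_0\ne0$. Then $D_0$ is homogeneous of the same positive degree as $D$. Let $\mu_t$ be a $d\times d$ minor of $d\Psi_t$. By Lemma 5 and the Cauchy–Binet formula, $D_t$ divides $t^r\mu_t$ for some $r$. Since $t\nmid D_t$, it divides $\mu_t$. Hence $D_0$ divides every $d\times d$ minor of $d\Psi$, contradicting Step 3. ∎

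### 4.2 Uniqueness for the triangular system

From now on all vectors are real.

**Proposition 7.** For generic $f\in V^2$, the equality $\Psi(g)=\Psi(f)$ implies $g\in O(3)f$.

*Proof.* By level 1, we may assume that $f,g\in X$ and that they agree in degree one.

**Level 2.** Identify $H_2$ with the traceless symmetric matrices, and write
$$f_{2,1}=\begin{pmatrix}F&p\\p^T&-\operatorname{tr}F\end{pmatrix},\qquad f_{2,2}=\begin{pmatrix}G&q\\q^T&-\operatorname{tr}G\end{pmatrix}.$$
Generically $p,q\in\mathbb R^2$ are independent and $FG\ne GF$. The entries (B) determine $F$ and $G$. The entries (A) then determine the Gram matrix of $p,q$. So $g$ has the same $F,G$, and off-diagonal vectors $Ep,Eq$ for some $E\in O(2)$.

The entries (C) determine $\operatorname{tr}(sf_{2,1}+tf_{2,2})^3$. Up to known terms this equals $3v^T(sF+tG)v$, where $v=sp+tq$. Regard $s,t$ as independent linear forms in $v$. The traceless quadratic forms $Q_1=E^TFE-F$ and $Q_2=E^TGE-G$ then satisfy $sQ_1+tQ_2=0$. Hence $Q_1=th$ and $Q_2=-sh$ for a linear form $h$.

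The trace of a product of two linear forms is their inner product. So $h$ is orthogonal to both $s$ and $t$, and $h=0$. Thus $E$ commutes with $F$ and $G$, which generate all $2\times2$ matrices. Therefore $E=\pm I$. After applying $\iota$ if necessary, $g$ and $f$ agree in degree two.

**Level $\ell\ge3$.** Assume agreement in the lower degrees, which we fix generically. Put $\mathcal T=\{I,T_{f_{2,1}},T_{f_{2,2}}\}$. The level-$\ell$ data of $(x,y)$ are
$$\langle x,w\rangle,\quad\langle y,w\rangle,\quad\langle x,Tx\rangle,\quad\langle y,Tx\rangle,\quad\langle y,Ty\rangle\qquad(w\in W_\ell,\ T\in\mathcal T).$$

Fix a generic $x$. By (2) and Lemma 3, the entries involving only $x$ leave finitely many candidates $x'$. For each candidate define a linear map
$$A_{x'}y=\big((\langle y,w\rangle)_w,\ (\langle y,Tx'\rangle)_T\big).$$
By (2), $A_x$ is injective.

Suppose that, for a set of $y$ of positive measure, some $(x',y')$ has the same data as $(x,y)$. Then $A_{x'}y'=A_xy$. Lemma 4 gives $y'=Ey$, with
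$$\langle Ey,TEy\rangle=\langle y,Ty\rangle\qquad\text{for all }y\text{ and all }T\in\mathcal T.$$
So $E$ is orthogonal and commutes with both slices $T_{f_{2,c}}$. By (H3), $E=\pm I$. Since $\langle Ey,w\rangle=\langle y,w\rangle$ and $W_\ell\ne0$, we get $E=I$. Then $A_{x'}=A_x$, which gives $x'=x$ and $y'=y$.

Discarding finitely many null sets of $y$ completes the induction. ∎

### 4.3 Continuation to generic volumes

The second moments control $\|f\|$ and determine $\alpha,\beta,\gamma$ continuously. This gives the following properness property.

**(P)** If $g_j,f\in X$ and $\Phi(g_j)\to\Phi(f)$, then a subsequence of $g_j$ converges in $X$.

**One point of uniqueness.** Choose $f\in X$ at which $\Psi|_X$ is an immersion and Proposition 7 holds. For small $t>0$, $\Phi|_X$ is an immersion at $f^t$. We claim that the fibre of $\Phi|_X$ through $f^t$ is $\{f^t,\iota f^t\}$ for all small $t>0$.

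Otherwise there are $t_j\to0$ and $g_j\in X\setminus\{f,\iota f\}$ with $\Phi(g_j^{t_j})=\Phi(f^{t_j})$. Each $g_j$ has the same Gram matrices as $f$, so a subsequence converges to some $g\in X$. Since $\Psi_{t_j}(g_j)=\Psi_{t_j}(f)$, we have $\Psi(g)=\Psi(f)$. After applying $\iota$ if necessary, $g=f$. A limit of the unit vectors $(g_j-f)/\|g_j-f\|$ then lies in the kernel of $d(\Psi|_X)_f$, a contradiction.

**Generic uniqueness.** Let $\mathcal C\subset X$ be the set where $\Phi|_X$ is not an immersion, and put
$$X^\circ=X\setminus\Phi^{-1}(\Phi(\mathcal C)).$$
The removed set is closed by (P). It is semialgebraic of codimension at least two, by Proposition 6 and Lemma 3. Hence $X^\circ$ is open, connected and of full measure.

Let $Z$ be the set of $f\in X^\circ$ whose fibre in $X$ is larger than $\{f,\iota f\}$. We show that $Z$ is locally the zero set of a real-analytic function.

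Fix $f\in X^\circ$. Its fibre is a finite set $\{g_1,\dots,g_r\}$ of immersion points, with $g_1=f$ and $g_2=\iota f$. These two are distinct, because $\Phi|_X$ cannot be locally injective at a fixed point of $\iota$.

Choose disjoint neighbourhoods $U_i$ of the $g_i$ on which $\Phi$ is an embedding, with $U_2=\iota U_1$. Near $\Phi(f)$, the analytic submanifold $\Phi(U_i)$ is the zero set of a real-analytic function $\rho_i$, namely a sum of squares of local defining equations. By (P), the fibre through any $f'$ close to $f$ lies in $\bigcup_iU_i$. For such $f'$,
$$f'\in Z\iff\prod_{i\ge3}\rho_i(\Phi(f'))=0.$$

By the identity theorem and connectedness, either $Z=X^\circ$ or $Z$ has measure zero. The point $f^t$ found above lies in $X^\circ\setminus Z$. So $Z$ has measure zero, which proves generic uniqueness for $S=2$.

### 4.4 Further shells and stability

Choose $\Delta$ so that $\Delta(f_1,f_2)\ne0$ implies three things:

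1. The pair $(f_1,f_2)$ is determined up to $O(3)$ by its moments.
2. The kernel of $d\Phi$ at the pair consists of the infinitesimal rotations.
3. No nonzero infinitesimal rotation annihilates the shell $f_2$.

For $h\in V$, let $Ah$ list the moments with $h$ in one slot and $f_1$ or $f_2$ in each other slot. If $Ah=0$, then the variation $(h,0)$ lies in the kernel of $d\Phi$. Properties 2 and 3 give $h=0$, so $A$ is injective.

Thus, once the first two shells are aligned, every other shell is determined. The same argument shows that, for every $S\ge2$, the kernel of $d\Phi_f$ is the tangent space of the orbit.

Suppose (1) fails, so that $\|\Phi(g_j)-\Phi(f)\|/\operatorname{dist}(g_j,O(3)f)\to0$ for some sequence $g_j$. Since $\|\Phi(g)\|\ge c\|g\|^2$, the sequence is bounded. By uniqueness it approaches the orbit. Apply elements of $O(3)$ so that $f$ is a nearest orbit point to each $g_j$. A limit of $(g_j-f)/\|g_j-f\|$ is then a unit vector normal to the orbit and in $\ker d\Phi_f$, a contradiction.

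The case $S=1$ is treated in §7. ∎

## 5. Proof of Theorem 2(a)

We allow arbitrary positive weights. This suffices, because the exceptional sets are invariant under scaling all the weights together.

Standardize by setting $u^k=\sqrt{w_k}\,f^k$ and $\lambda_k=w_k^{-1/2}$. The second moments become unweighted sums over $k$, and the third moments have weights $\lambda_k$. Write $u_{\ell,a}=(u^k_{\ell,a})_k\in H_\ell^K$, and let $\lambda$ and $*$ act componentwise. The entries (A) and (B) become
$$\langle u_{\ell,a},u_{\ell,b}\rangle,\qquad\langle u_{\ell,a},\ \lambda\,u_{m,b}*u_{\ell-m,c}\rangle. \tag{4}$$
Assume $4K<S^2$. In particular $S\ge3$.

**Lemma 8.** Let $r\ge S$ be an integer and let $\ell\ge2S^2(r+K+1)$. Generically, the products $u_{m,b}*u_{\ell-m,c}$ with $r<m<\ell/2$ span $H_\ell^K$.

*Proof.* One complex example suffices. For different $m$, the pairs of degrees $\{m,\ell-m\}$ are disjoint, so their vectors can be chosen independently.

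Assign such a pair to one component $k$, and set its other components to zero. Use the weights $i,i+1,\dots,i+S-1$ in degree $m$, and $j,j+S,\dots,j+S(S-1)$ in degree $\ell-m$. The hypotheses make the admissible ranges of $i$ and $j$ nonempty. The products have $S^2$ consecutive weights starting at $i+j$, and $i+j$ can be any integer in $[-\ell,\ell-S^2+1]$.

The number of pairs needed to cover all weights in all components is therefore
$$K\left\lceil\frac{2\ell+1}{S^2}\right\rceil\le\frac{2K\ell}{S^2}+K\le\frac\ell2-\frac\ell{2S^2}+K\le\frac\ell2-r-1.$$
At least this many pairs are available. ∎

Let $\mathcal N_\ell$ be the kernel of the derivative of the entries (4) of level at most $\ell$, in the variables $(\lambda,u_{\le\ell})$. Let $d_\ell$ be its generic dimension. The kernel contains the infinitesimal rotations of the $K$ components.

**Proposition 9.** For $L\ge CS^{15}$, we have $d_L=3K$.

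*Proof.* Put $\ell_0=2S^2(S+K+1)$ and $n_0=2S^2(\ell_0+K+1)$.

**Step 1: a long window of constant dimension.** By Lemma 8 with $r=S$, the restriction map $\mathcal N_\ell\to\mathcal N_{\ell-1}$ is generically injective for $\ell\ge\ell_0$. So $d_\ell$ is nonincreasing from there on. By the pigeonhole principle, there is $n$ with
$$n_0\le n\le n_0+(\ell_0+1)d_{\ell_0},\qquad d_{n-1}=d_{n+\ell_0}.$$
We have $\ell_0=O(S^4)$ and $d_{\ell_0}\le K(1+S\ell_0(\ell_0+2))=O(S^{11})$. Hence $n=O(S^{15})$. It suffices to show that $d_{n-1}=3K$.

Fix generic $(\lambda,u_{<n})$ and a variation $\delta\in\mathcal N_{n-1}$. For generic $u_n,\dots,u_{n+\ell_0}$, equality of dimensions shows that $\delta$ extends uniquely to $\mathcal N_{n+\ell_0}$.

**Step 2: the extension conjugates all slices simultaneously.** Let $n\le\ell\le n+\ell_0$. Lemma 8 with $r=\ell_0$ gives a basis of $H_\ell^K$ consisting of products $p=\lambda\,u_{m,b}*u_{\ell-m,c}$ in which both degrees are less than $n$. For these products,
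$$\langle\delta u_{\ell,a},p\rangle=-\langle u_{\ell,a},\delta p\rangle.$$
So $\delta u_{\ell,a}=E_\ell u_{\ell,a}$, where the linear map $E_\ell$ depends only on the data already fixed. The Gram entries give $\langle E_\ell u,u\rangle=0$ for generic $u$. Hence $E_\ell$ is skew-symmetric.

Write $\mu(p)$ for the operator $x\mapsto p*x$, and put $v_{i,b}=\lambda u_{i,b}$. Take $1\le i\le\ell_0$ and $n\le j\le n+\ell_0-i$, and differentiate the entry $\langle u_{i+j,a},\mu(v_{i,b})u_{j,c}\rangle$. The vectors $u_{i+j,a}$ and $u_{j,c}$ vary freely, so
$$\mu(\delta v_{i,b})=E_{i+j}\,\mu(v_{i,b})-\mu(v_{i,b})\,E_j\qquad\text{on }H_j^K. \tag{5}$$

**Step 3: simultaneous conjugation forces a rotation.** The operators $\mu(\cdot)$ are block diagonal. So (5) holds for each component $k$ separately, with $E_j$ replaced by its $k$-th diagonal block, which is again skew. Fix $k$ and suppress it from the notation.

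The vectors $v_{1,b}$ span $H_1$, since $S\ge3$. By (H1), $\mu(p)$ vanishes on $H_n$ only when $p=0$. Therefore (5) defines a linear map $\Gamma$ on $H_1$ with
$$\mu(\Gamma v)=E_{j+1}\mu(v)-\mu(v)E_j\qquad(v\in H_1,\ n\le j<n+\ell_0).$$

By rotation invariance, $\operatorname{tr}_{H_n}(\mu(v)^T\mu(v'))=c\langle v,v'\rangle$ with $c>0$. A symmetric matrix times a skew matrix has trace zero. Multiplying the last display by $\mu(v)^T$ and taking the trace at $j=n$ therefore gives $\langle v,\Gamma v\rangle=0$. So $\Gamma$ is the action of some $\xi\in\mathfrak{so}(3)$.

The element $\xi$ acts as a derivation of $*$. Hence the maps $E_j-\xi$ intertwine every $\mu(v)$, $v\in H_1$, throughout the window. The algebra is generated in degree one, so they also intertwine $\mu(p):H_n\to H_{n+i}$ for all $p\in H_i$ with $i\le\ell_0$. Now (5) gives $\delta v_{i,b}=\xi v_{i,b}$ for $i\le\ell_0$.

**Step 4: the weights.** Subtract these $K$ infinitesimal rotations from $\delta$. Then $\delta(\lambda u_{i,b})=0$ for $i\le\ell_0$. Equivalently,
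$$\delta u^k_{i,b}=-\varepsilon_ku^k_{i,b},\qquad\varepsilon_k=\delta\lambda_k/\lambda_k.$$

The level-1 entries give $\sum_k\varepsilon_kG^k=0$, where $G^k=(\langle u^k_{1,a},u^k_{1,b}\rangle)_{a,b}$. These Gram matrices are generically independent, because rank-one Gram matrices span the symmetric matrices and $K\le S(S+1)/2$. So $\delta\lambda=0$ and $\delta u_{\le\ell_0}=0$. Injectivity of the restriction maps gives $\delta=0$. ∎

Lemma 5 applies to mixtures by linearity. By semicontinuity of rank, the derivative of the full moment map therefore also has, generically, only the $3K$ infinitesimal rotations in its kernel.

Now restrict the moment map to the slice
$$u^k_{1,1}\in\mathbb Rz_1,\qquad u^k_{1,2}\in\mathbb Rz_1+\mathbb Rz_2\qquad(1\le k\le K).$$
This slice has codimension $3K$, meets every $SO(3)^K$-orbit, and is generically transverse to the orbits. The restricted map is thus generically an immersion. By Lemma 3, its fibres are finite outside a lower-dimensional subset of the slice. The rotations of that subset form a null set. This proves Theorem 2(a). ∎

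## 6. Proof of Theorem 2(b)

The next lemma is a joint block-diagonalization statement. It does not require the weights to be distinct.

**Lemma 10.** Let $E$ be a linear map of $V^K$ that restricts to an orthogonal map $E_\ell$ of each $H_\ell^K$. Let $\lambda,\lambda'$ be positive vectors with
$$\sum_k\lambda'_k\int\big((Eh)^k\big)^3=\sum_k\lambda_k\int(h^k)^3\qquad\text{for all }h\in V^K. \tag{6}$$
Then $E$ permutes the $K$ copies of $V$ and acts on each by an element of $O(3)$. The same permutation carries $\lambda$ to $\lambda'$.

*Proof.* For $q\in H_2^K$, define a slice $Q_\lambda(q)$, an operator on $H_1^K$, by
$$\langle x,Q_\lambda(q)y\rangle=\sum_k\lambda_k\int x^ky^kq^k.$$
As $q$ varies, these slices run through all block-diagonal matrices with traceless symmetric $3\times3$ blocks. They generate the algebra $\bigoplus_k\operatorname{Mat}_3(\mathbb R)$.

Polarizing (6) gives $E_1^TQ_{\lambda'}(E_2q)E_1=Q_\lambda(q)$. So conjugation by $E_1$ preserves this algebra and permutes its minimal central idempotents. Hence $E_1$ is a block permutation with blocks in $O(3)$. Undo the corresponding transformation of $V^K$, relabelling $\lambda'$ accordingly, so that $E_1=I$.

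Polarizing (6) in the degrees $(1,\ell-1,\ell)$ now gives
$$E_\ell(\lambda\,x*y)=\lambda'\,x*E_{\ell-1}y\qquad(x\in H_1^K,\ y\in H_{\ell-1}^K).$$
These products span $H_\ell^K$. For $\ell=2$, the identity says that $E_2$ multiplies block $k$ by $\lambda'_k/\lambda_k>0$. Orthogonality forces $\lambda'=\lambda$ and $E_2=I$. Induction gives $E_\ell=I$ for every $\ell$. ∎

Assume $K<(S-1)^2/4$. Fix generic weights and first $S-1$ shells, written $\theta=(\lambda,u_1,\dots,u_{S-1})$ with $u_a\in V^K$. By part (a), their moments leave finitely many equivalence classes. Choose one representative $\theta'$ of each.

For a last shell $h\in V^K$, let $A_\theta h$ list the moments in which that shell occurs exactly once. This linear map is injective, as in §4.4. Indeed, if $A_\theta h=0$, then varying the first shell by $h$ gives an element of the kernel found in §5. That variation is an infinitesimal rotation annihilating the generic second shell, so it is zero.

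Suppose that, for a set of $h$ of positive measure, some $(\theta',h')$ has the same moments as $(\theta,h)$. By Lemma 4, $h'=Eh$ for a linear map $E$, and the moments agree for every $h$.

The second moments of the last shell give $\|(Eh)_\ell\|=\|h_\ell\|$ for every $\ell$. So $E$ preserves each $H_\ell^K$ and is orthogonal on it. The third moment of the last shell at a single point of the circle gives (6). Thus Lemma 10 applies.

Finally, the mixed second moments give $\langle u'_a,Eh\rangle=\langle u_a,h\rangle$ for all $h$, so $u'_a=Eu_a$. The two mixtures are therefore equivalent. Discarding finitely many null sets of $h$ proves Theorem 2(b). ∎

## 7. The negative statements

Turning the image circle over is a rotation of $\mathbb R^3$. So a third moment is unchanged when $(m_1,m_2,m_3)$ is negated. Every third moment with $\max_i|m_i|=\ell\ge1$ can therefore be written with indices $(-\ell,m,\ell-m)$, where $0\le m\le\ell$.

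The last two slots can be interchanged. The moments with indices $(-\ell,\ell,0)$ are also symmetric in their first two shell indices. Including the Gram matrix of degree $\ell$, we get at most
$$e_\ell=\frac S2\Big(S^2(\ell-1)+S\,\mathbf 1_{\ell\text{ even}}\Big)+\frac{S(S+1)^2}2$$
numbers for each $\ell\ge1$. The indices $(0,0,0)$ add $e_0=\binom{S+2}3$ more.

Even with known weights, a generic fibre contains infinitely many orbits whenever
$$\eta:=KSL(L+2)-3K-\sum_{\ell=0}^Le_\ell>0.$$
Write $K=S^2/4+\kappa$. Summing over $\ell$ gives
$$\eta\ge\kappa\big(SL(L+2)-3\big)+\frac{LS(S^2-5S-2)}4-O(S^3).$$
If $K>S^2/4$, then $\kappa\ge1/4$, and $\eta>0$ once $L$ is a large enough constant multiple of $S$. The same holds if $\kappa=0$ and $S\ge6$. This proves Theorem 2(c).

For $S=K=1$, the count is $\sum_\ell e_\ell=1+2L+\lfloor L^2/4\rfloor$. This is less than $L^2+2L-3$ when $L\ge3$. When $L=2$, write the volume as $p+q$ with $p\in H_1$ and $q\in H_2$. The moments are then combinations of the four invariants $\int p^2$, $\int q^2$, $\int p^2q$ and $\int q^3$, while the orbit space has dimension five. This completes the proof of Theorem 1. ∎
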